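\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\intR}{\int_{\mathbb R}}

\title[A linear proof of the discrete Aronson-Bénilan estimate]{A linear proof of the Aronson-Bénilan estimate for a Lagrangian particle scheme for the Porous Medium Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the discrete Aronson-Bénilan estimate of Di Francesco and Matthes for the nearest neighbor particle approximation of the one dimensional porous medium equation. The estimate amounts to the positivity of a vector, and this vector solves a linear discrete heat equation. We also simplify the applications. One comparison with the Barenblatt profile yields both the growth of the support and the $L^\infty$ decay, with the continuum constants in the many particle limit. One energy inequality shows that the discrete densities form a Cauchy sequence, for any probability measure as initial datum.
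\end{abstract}

\maketitle

\section{Introduction}

Nonnegative solutions of finite mass to the porous medium equation
\begin{equation}\label{eq:PME}
  \partial_t\rho=\partial_{xx}\rho^m\,,\qquad x\in\R\,,\quad m>1\,,
\end{equation}
obey the inequality of Aronson and Bénilan \cite{AB},
\begin{equation}\label{eq:AB}
  \partial_{xx}\left(\frac{m}{m-1}\rho^{m-1}\right)\ge-\frac1{(m+1)t}\,.
\end{equation}
The smoothing effect and the propagation properties of \eqref{eq:PME} can be read off from this bound, see \cite{Vazquez}. One would therefore like approximations of \eqref{eq:PME} to inherit it. Results of this type are known for Eulerian finite differences \cite{DH,Monsaingeon}, on graphs \cite{KZ}, and for the JKO scheme \cite{Coudreuse}.

Here we deal with a Lagrangian approximation, in which $N+1$ ordered particles are each repelled by their nearest neighbors. It originates in \cite{Russo,GT}, and a convergence analysis for a scheme of this type was carried out in \cite{MO}. Di Francesco and Matthes \cite{DM} proved that the particles satisfy an exact counterpart of \eqref{eq:AB}. From this main theorem they derived a bound on the support, an $L^\infty$ decay estimate, and convergence for $L^1$ data. Their proof of the main theorem, the only one we know of, adapts the classical argument. It derives a nonlinear system for the discrete second derivative of the pressure, follows an index at which that quantity is minimal, obtains a Riccati inequality for the nonsmooth minimum, and compares with the Riccati equation.

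Our purpose is to replace these steps by one linear identity. If $R$ is the vector of discrete densities, $v=1/R$, and $\Delta$ is the discrete Laplacian, then for every constant $a$
\[
  w=v-\big(a+(m+1)t\big)\dot v\qquad\text{solves}\qquad \dot w=m\,\Delta(R^{m+1}w)\,.
\]
Hence $w$ remains positive, and this is the theorem. No minimum has to be differentiated and no nonlinear comparison is needed.

The mechanism is the homogeneity principle of Bénilan and Crandall \cite{BC}. In the infinitesimal form used here it is a standard device for \eqref{eq:PME}: the function $\rho+(m-1)t\,\partial_t\rho$ solves the linearized equation and so is nonnegative, see \cite[Chapter 8]{Vazquez} and, for more general nonlinearities, \cite{CP}. In Eulerian variables this gives only a bound on $\partial_t\rho$ that is weaker than \eqref{eq:AB}. Our observation is that, when applied to the specific volume of the particle system, it gives the full discrete Aronson-Bénilan estimate.

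We also give shorter proofs of the three applications.
\begin{itemize}
\item In \cite{DM} the support is controlled by a contraction estimate and an auxiliary solution, and the density by a separate integral estimate. We get both bounds from one barrier, with constants that tend to the continuum ones as $N\to\infty$. Comparison with the Barenblatt solution is a classical tool for \eqref{eq:PME}, see \cite{V83,V84}. The explicit decay constant stated in \cite[Theorem 3]{DM} is recovered for all $N\notin\{1,3\}$; for these two values it is false when $m$ is close to $1$.
\item In \cite{DM} convergence rests on an Aubin-Lions theorem and on the uniqueness theorem of Pierre \cite{Pierre}. We use only the $H^{-1}$ monotonicity computation, which goes back to Brezis \cite{Brezis}. It needs no condition on the length of the initial configuration, and it provides an error estimate.
\end{itemize}
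The proofs are self-contained, and none of them relies on a result from the works cited.

The material is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} describes the scheme and the idea of the proof, and states Theorems \ref{thm:AB}--\ref{thm:conv}.
\item Section \ref{sec:AB} contains the complete proof of the main result, Theorem \ref{thm:AB}.
\item Sections \ref{sec:support} and \ref{sec:decay} treat the support and the $L^\infty$ decay.
\item Section \ref{sec:conv} proves convergence, and Appendix \ref{sec:small} discusses $N=1$ and $N=3$.
\end{itemize}
As for notation, products and powers of vectors are taken componentwise. The superscript $(N)$ is written only when $N$ varies.

\section{Preliminaries and statement of the results}\label{sec:prelim}

\subsection{The particle scheme}

Let $m>1$ and $N\ge1$. To positions $x_0<\dots<x_N$ we attach the specific volumes and the densities
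\[
  v_k=N(x_k-x_{k-1})\,,\qquad R_k=\frac1{v_k}\,,\qquad k=1,\dots,N\,,
\]
and we put $R_0=R_{N+1}=0$. Starting from any strictly ordered configuration, the particles move according to
\begin{equation}\label{eq:scheme}
  \dot x_k=N\big(R_k^m-R_{k+1}^m\big)\,,\qquad k=0,\dots,N\,.
\end{equation}
The associated probability density is
\[
  \rho^{(N)}(t,x)=\sum_{k=1}^NR_k(t)\,\mathbf 1_{[x_{k-1}(t),x_k(t))}(x)\,.
\]

\subsection{Finite differences}

For $f\in\R^N$, extended by $f_0=f_{N+1}=0$, let $\Delta f\in\R^N$ have the components
\[
  \Delta_kf=N^2(f_{k+1}+f_{k-1}-2f_k)\,.
\]
Subtracting two consecutive equations in \eqref{eq:scheme} gives
\begin{equation}\label{eq:v}
  \dot v=-\Delta R^m=-\Delta v^{-m}\,.
\end{equation}
As in \cite{DM}, the discrete version of the left-hand side of \eqref{eq:AB} is
\begin{equation}\label{eq:Z}
  Z_k=R_k\,\Delta_kR^m=-\frac{\dot v_k}{v_k}\,,\qquad k=1,\dots,N\,.
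\end{equation}

\subsection{Heuristics}

If $v(t)$ solves \eqref{eq:v}, so do $v(t+s)$ and $\lambda^{-1}v(\lambda^{m+1}t)$. Differentiating at $s=0$ and $\lambda=1$ produces two solutions of the linearized equation, namely $\dot v$ and $(m+1)t\dot v-v$. By \eqref{eq:Z}, the Aronson-Bénilan estimate says that a linear combination of these two has a sign, and the linearized equation preserves signs. In Section \ref{sec:AB} we check both facts directly.

\subsection{The Barenblatt profile}

Our bounds are expressed through the self-similar solution of \eqref{eq:PME} with mass $M=1+1/N$,
\begin{equation}\label{eq:b}
  b(t,y)=\left(\frac{m-1}{2m(m+1)t}\big(r_N(t)^2-y^2\big)\right)_+^{\frac1{m-1}},\qquad \intR b(t,y)\dd y=M\,.
\end{equation}
Let $h_N(t)=b(t,0)$ be its height and $I=\int_{-1}^1(1-s^2)^{1/(m-1)}\dd s$. The mass condition reads $h_Nr_NI=M$, whence
\begin{equation}\label{eq:hr}
  h_N(t)=C_m\left(\frac{M^2}{t}\right)^{\frac1{m+1}},\qquad
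  r_N(t)=\frac{(M^{m-1}t)^{\frac1{m+1}}}{C_mI}\,,\qquad
  C_m^{m+1}=\frac{m-1}{2m(m+1)I^2}\,.
\end{equation}
As $N\to\infty$, the functions $h_N$ and $r_N$ decrease to the height and the radius of the Barenblatt solution of unit mass.

\subsection{Statement of the results}

The main result is \cite[Theorem 1]{DM}, together with the well posedness that its statement presupposes.

\begin{theorem}[Discrete Aronson-Bénilan estimate]\label{thm:AB}
For every strictly ordered initial configuration, \eqref{eq:scheme} has a unique solution, which exists and is strictly ordered for all $t\ge0$. It satisfies $\overline Z:=\min_kZ_k(0)<0$ and
\begin{equation}\label{eq:dAB}
  Z_k(t)\ge-\frac1{|\overline Z|^{-1}+(m+1)t}\qquad\text{for all $t\ge0$ and $k=1,\dots,N$}\,.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:AB}. The next two statements correspond to \cite[Theorems 2 and 3]{DM}, and are proven in Sections \ref{sec:support} and \ref{sec:decay}.

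\begin{theorem}[Growth of the support]\label{thm:support}
For all $t>0$ and $k=0,\dots,N$ we have $|\dot x_k(t)|\le\dot r_N(t)$. In particular, with the constant $B=2r_1(1)$, which depends only on $m$,
\[
  x_N(t)-x_0(t)\le x_N(0)-x_0(0)+2r_N(t)\le x_N(0)-x_0(0)+Bt^{\frac1{m+1}}\,.
\]
\end{theorem}

\begin{theorem}[$L^\infty$ decay]\label{thm:decay}
For all $t>0$ we have $\max_kR_k(t)\le h_N(t)$. If $N\notin\{1,3\}$, then also
\begin{equation}\label{eq:decay}
  \max_kR_k(t)\le\left(\frac1{4(m+1)t}\right)^{\frac1{m+1}}\le\left(\frac{m+1}{16m\,t}\right)^{\frac1{m+1}}.
\end{equation}
\end{theorem}

The last statement contains \cite[Theorem 4]{DM}, where it is assumed in addition that $\overline\rho\in L^1(\R)$ and that $x_N^{(N)}(0)-x_0^{(N)}(0)=o(\sqrt N)$. We write
\[
  F^{(N)}(t,x)=\int_{-\infty}^x\rho^{(N)}(t,y)\dd y\,,\qquad\overline F(x)=\overline\rho\big((-\infty,x]\big)\,.
\]

\begin{theorem}[Convergence of the scheme]\label{thm:conv}
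Let $\overline\rho$ be a probability measure on $\R$, and suppose that the initial configurations satisfy
\begin{equation}\label{eq:sampling}
  \frac1{N+1}\sum_{k=0}^N\varphi\big(x_k^{(N)}(0)\big)\to\intR\varphi\dd\overline\rho\qquad\text{for all $\varphi\in C_0(\R)$}\,.
\end{equation}
Then there is $\rho\ge0$ such that, for every $T>0$, $\rho\in L^1\cap L^m([0,T]\times\R)$ and $\rho^{(N)}\to\rho$ in $L^1([0,T]\times\R)$. For all $\varphi\in C_c^\infty([0,\infty)\times\R)$,
\begin{equation}\label{eq:weak}
  \int_0^\infty\!\!\intR\big(\rho\,\partial_t\varphi+\rho^m\partial_{xx}\varphi\big)\dd x\dd t=-\intR\varphi(0,\cdot)\dd\overline\rho\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:rate}
  \int_0^T\!\!\intR|\rho^{(N)}-\rho|^{m+1}\dd x\dd t\le\frac12\intR|F^{(N)}(0,x)-\overline F(x)|^2\dd x+\frac{2r_N(T)}N\,.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:conv}. If a compactly supported density is sampled at its quantiles, then $|F^{(N)}(0,\cdot)-\overline F|\le1/N$, and the right-hand side of \eqref{eq:rate} is $O(1/N)$.

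\section{Well posedness and proof of Theorem \ref{thm:AB}}\label{sec:AB}

\begin{proof}[Proof of Theorem \ref{thm:AB}]
The vector field in \eqref{eq:scheme} is smooth on strictly ordered configurations, so there is a unique local solution. Summing by parts,
\[
  \frac{\mathrm d}{\mathrm dt}\sum_{k=1}^NR_k^{m-1}=(1-m)\sum_{k=1}^NR_k^m\,N(\dot x_k-\dot x_{k-1})=(1-m)\sum_{k=0}^N\dot x_k^2\le0\,.
\]
Thus the gaps stay bounded below, the velocities stay bounded, and the solution is global. At the smallest index $k$ that maximizes $R_k(0)$ we have $\Delta_kR^m(0)<0$, so $\overline Z<0$.

Fix $0<a<|\overline Z|^{-1}$ and set
\[
  \sigma=a+(m+1)t\,,\qquad w=v-\sigma\dot v=v\,(1+\sigma Z)\,.
\]
All components of $w(0)$ are positive. By \eqref{eq:v}, $\dot v=-\Delta(R^{m+1}v)$ and $\ddot v=m\Delta(R^{m+1}\dot v)$. Therefore
\begin{equation}\label{eq:w}
  \dot w=-m\dot v-\sigma\ddot v=m\,\Delta(R^{m+1}w)\,.
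\end{equation}
Suppose there is a first time $t_*$ at which some component $w_k$ vanishes. On $[0,t_*]$ all components are nonnegative, so \eqref{eq:w} gives $\dot w_k\ge-cw_k$ with $c=2mN^2\max_{[0,t_*]}R_k^{m+1}$. Then $w_k(t_*)\ge e^{-ct_*}w_k(0)>0$, which is absurd. Hence $Z_k>-1/\sigma$ for all $k$ and $t$, and letting $a\uparrow|\overline Z|^{-1}$ we obtain \eqref{eq:dAB}.
\end{proof}

\section{Growth of the support}\label{sec:support}

Fix $t>0$ and write $\tau=(m+1)t$, $r=r_N(t)$, $b=b(t,\cdot)$. From Theorem \ref{thm:AB} we retain only that
\begin{equation}\label{eq:sub}
  -\Delta_kR^m\le\frac1{\tau R_k}\,,\qquad k=1,\dots,N\,.
\end{equation}
Our barrier is $b^m$ as a function of mass. Define $Q:[0,M]\to[0,\infty)$ by
\[
  Q(z(y))=b(y)^m\,,\qquad z(y)=\int_{-r}^yb\,,\qquad|y|\le r\,.
\]
From \eqref{eq:b} we get $(b^m)'=-yb/\tau$, that is, $Q'(z(y))=-y/\tau$. Thus $Q\in C^1([0,M])$ and
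\begin{equation}\label{eq:Q}
  -Q''=\frac{Q^{-1/m}}\tau\ \text{ on $(0,M)$}\,,\qquad Q(0)=Q(M)=0\,,\qquad Q'(0)=\frac r\tau=\dot r_N(t)\,.
\end{equation}
In particular $Q$ is concave, so $Q^{-1/m}$ is convex on $(0,M)$. Set $q_i=Q(i/N)$ for $i=0,\dots,N+1$. Taylor's formula with integral remainder and Jensen's inequality give
\begin{equation}\label{eq:super}
  -\Delta_iq=\frac1\tau\int_{-1}^1(1-|s|)\,Q\Big(\frac{i+s}N\Big)^{-1/m}\dd s\ge\frac1{\tau q_i^{1/m}}\,,\qquad i=1,\dots,N\,.
\end{equation}

\begin{proposition}\label{prop:barrier}
For all $j,k\in\{0,\dots,N+1\}$ we have $R_k^m-R_j^m\le q_{|k-j|}$.
\end{proposition}

\begin{proof}
Since \eqref{eq:sub} is invariant under the reflection $k\mapsto N+1-k$, it is enough to treat $k\ge j$. Fix $j$ and suppose that
\[
  g_i=R_{j+i}^m-R_j^m-q_i\,,\qquad i=0,\dots,N+1-j\,,
\]
has a positive maximum at $i$. Both end values of $g$ are nonpositive, so $i$ is an interior index and $\Delta_{j+i}R^m\le\Delta_iq$. By \eqref{eq:sub} and \eqref{eq:super},
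\[
  \frac1{\tau R_{j+i}}\ge-\Delta_{j+i}R^m\ge-\Delta_iq\ge\frac1{\tau q_i^{1/m}}\,.
\]
Hence $R_{j+i}^m\le q_i$, contrary to $g_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Proposition \ref{prop:barrier} for neighboring indices and the concavity of $Q$ give
\[
  |\dot x_k|=N|R_k^m-R_{k+1}^m|\le NQ(1/N)\le Q'(0)=\dot r_N(t)\,.
\]
It remains to integrate in time and to use $r_N(t)\le r_1(t)=r_1(1)t^{1/(m+1)}$.
\end{proof}

\section{Decay in $L^\infty$}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Proposition \ref{prop:barrier} with $j=0$ gives $R_k^m\le q_k\le h_N(t)^m$, which is the first claim.

For the explicit constant, let $p=1/(m-1)$. By the logarithmic convexity of $\Gamma$,
\[
  I^2=\frac{\pi\,\Gamma(p+1)^2}{\Gamma(p+\frac32)^2}\ge\frac{\pi\,\Gamma(p+1)}{\Gamma(p+2)}=\frac{\pi(m-1)}m\,.
\]
So \eqref{eq:hr} yields $h_N(t)^{m+1}\le M^2/(2\pi\tau)$, where again $\tau=(m+1)t$. For $N\ge4$ we have $M^2\le25/16<\pi/2$, and hence $R_k^{m+1}\le1/(4\tau)$. For $N=2$, the larger density $R_k$ satisfies $-\Delta_kR^m\ge4R_k^m$, and \eqref{eq:sub} gives the same bound. The second inequality in \eqref{eq:decay} is $4m\le(m+1)^2$.
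\end{proof}

\section{Convergence of the scheme}\label{sec:conv}

We first show that $F^{(N)}$ solves the integrated form of \eqref{eq:PME} up to a uniformly small error. We then compare two such approximate solutions with each other.

\subsection{The equation for the distribution function}

\begin{lemma}\label{lem:F}
The function $F^{(N)}$ is Lipschitz continuous, and
\begin{equation}\label{eq:F}
  \partial_tF^{(N)}=\partial_x\big((\rho^{(N)})^m+e^{(N)}\big)\qquad\text{with}\qquad|e^{(N)}(t,x)|\le\frac{\dot r_N(t)}{2N}\,,
\end{equation}
where $(\rho^{(N)})^m+e^{(N)}$ is Lipschitz continuous in $x$.
\end{lemma}

\begin{proof}
We drop the superscript. At the point $x=(1-\theta)x_{k-1}+\theta x_k$, with $0\le\theta<1$, we have $F=(k-1+\theta)/N$. Therefore
\[
  \partial_xF=R_k\,,\qquad\partial_tF=-R_k\big((1-\theta)\dot x_{k-1}+\theta\dot x_k\big)
\]
inside the cell, while both derivatives vanish outside $[x_0,x_N]$. They are bounded for fixed $N$ and $F$ is continuous, so $F$ is Lipschitz. On the same cell define
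\[
  e=\frac{(1-\theta)^2\dot x_{k-1}-\theta^2\dot x_k}{2N}\,,
\]
and let $e=-\dot x_0/(2N)$ for $x<x_0$ and $e=\dot x_N/(2N)$ for $x\ge x_N$. Since $\partial_x\theta=NR_k$, we have $\partial_xe=\partial_tF$ away from the particles. At $x_k$ the function $e$ jumps by $\dot x_k/N$. By \eqref{eq:scheme}, this cancels the jump $R_{k+1}^m-R_k^m$ of $(\rho^{(N)})^m$. The bound on $e$ follows from Theorem \ref{thm:support}.
\end{proof}

\subsection{The Cauchy property and the limit equation}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
As $\overline\rho$ has unit mass, \eqref{eq:sampling} implies that the distribution functions of the empirical measures converge to $\overline F$ at its continuity points. They differ from $F^{(N)}(0,\cdot)$ by at most $1/N$, so
\begin{equation}\label{eq:F0}
  F^{(N)}(0,\cdot)\to\overline F\qquad\text{at every continuity point of $\overline F$}\,.
\end{equation}
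Fix $T>0$ and put $P^{(N)}=(\rho^{(N)})^m$. By Theorem \ref{thm:decay} and \eqref{eq:hr},
\begin{equation}\label{eq:H}
  \int_0^T\!\!\intR P^{(N)}\dd x\dd t\le H:=\int_0^Th_1(t)^{m-1}\dd t<\infty\,.
\end{equation}

\smallskip\noindent\textbf{Local convergence.}
Let $W=F^{(N)}-F^{(n)}$. For $\lambda>0$, let $\chi$ be the continuous function equal to $1$ for $|x|\le\lambda$, equal to $0$ for $|x|\ge2\lambda$, and affine in between. Since $|W|\le1$ and $\|\partial_xW\|_{L^1(\R)}\le2$, we have $\|\partial_x(\chi W)\|_{L^1(\R)}\le4$. By Lemma \ref{lem:F}, for almost every $t$,
\begin{align*}
  \frac12\frac{\mathrm d}{\mathrm dt}\intR\chi W^2\dd x
  &=-\intR\partial_x(\chi W)\big(P^{(N)}-P^{(n)}+e^{(N)}-e^{(n)}\big)\dd x\\
  &\le-\intR\chi\,|\rho^{(N)}-\rho^{(n)}|^{m+1}\dd x+\frac1\lambda\intR\big(P^{(N)}+P^{(n)}\big)\dd x+\frac{2\dot r_N}N+\frac{2\dot r_n}n\,.
\end{align*}
Here we used $(\xi-\zeta)(\xi^m-\zeta^m)\ge|\xi-\zeta|^{m+1}$ for $\xi,\zeta\ge0$. Integrating in time, we get for $0<\lambda_0\le\lambda$
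\begin{equation}\label{eq:Cauchy}
  \int_0^T\!\!\int_{-\lambda_0}^{\lambda_0}|\rho^{(N)}-\rho^{(n)}|^{m+1}\dd x\dd t
  \le\frac12\int_{-2\lambda}^{2\lambda}W(0,x)^2\dd x+\frac{2H}\lambda+\frac{2r_N(T)}N+\frac{2r_n(T)}n\,.
\end{equation}
By \eqref{eq:F0} and dominated convergence, the right-hand side tends to $2H/\lambda$ as $N,n\to\infty$. Since $\lambda$ can be taken arbitrarily large, $(\rho^{(N)})$ is a Cauchy sequence in $L^{m+1}([0,T]\times[-\lambda_0,\lambda_0])$ for all $T$ and $\lambda_0$. Call its limit $\rho$. Fatou's lemma and \eqref{eq:H} give $\rho\in L^1\cap L^m([0,T]\times\R)$. Letting $n\to\infty$, then $\lambda\to\infty$, and then $\lambda_0\to\infty$ in \eqref{eq:Cauchy} proves \eqref{eq:rate}.

\smallskip\noindent\textbf{Convergence in $L^1$.}
The map that sends each initial cell affinely onto the same cell at time $t\le T$ transports $\rho^{(N)}(0,\cdot)$ to $\rho^{(N)}(t,\cdot)$. By Theorem \ref{thm:support}, it moves no point by more than $r_1(T)$. So if $\pm\lambda$ are continuity points of $\overline F$,
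\[
  \sup_{t\le T}\int_{|x|>\lambda+r_1(T)}\rho^{(N)}(t,x)\dd x\le\int_{|x|>\lambda}\rho^{(N)}(0,x)\dd x\to\overline\rho(\{|x|>\lambda\})\,.
\]
The last quantity is small for large $\lambda$. Together with the local convergence, this gives $\rho^{(N)}\to\rho$ in $L^1([0,T]\times\R)$.

\smallskip\noindent\textbf{The limit equation.}
Multiplying \eqref{eq:F} by $\partial_x\varphi$ and integrating by parts, we find
\[
  \int_0^\infty\!\!\intR\Big(\rho^{(N)}\partial_t\varphi+\big(P^{(N)}+e^{(N)}\big)\partial_{xx}\varphi\Big)\dd x\dd t=\intR F^{(N)}(0,x)\,\partial_x\varphi(0,x)\dd x\,.
\]
On the support of $\varphi$ we have $\rho^{(N)}\to\rho$, $P^{(N)}\to\rho^m$ and $e^{(N)}\to0$ in $L^1$. By \eqref{eq:F0}, the right-hand side tends to $\intR\overline F\,\partial_x\varphi(0,\cdot)\dd x=-\intR\varphi(0,\cdot)\dd\overline\rho$. This is \eqref{eq:weak}.
\end{proof}

\appendix

\section{The cases $N=1$ and $N=3$}\label{sec:small}

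We show that the bound $tR_k^{m+1}\le(m+1)/(16m)$, stated in \cite[Theorem 3]{DM} without restriction on $N$, can fail for the two values excluded from \eqref{eq:decay}. The first claim of Theorem \ref{thm:decay} covers these values as well.

For $N=1$, equation \eqref{eq:v} gives $v_1(t)^{m+1}=v_1(0)^{m+1}+2(m+1)t$. Hence $tR_1^{m+1}\to1/(2(m+1))$ as $t\to\infty$. This exceeds $(m+1)/(16m)$ for $1<m<3+2\sqrt2$.

For $N=3$, let $\eta$ be the unique root in $(2^{-1/m},1)$ of $\eta(2\eta^m-1)=2(1-\eta^m)$. Substitution shows that
\[
  R(t)=\Big(18(1-\eta^m)\big(1+(m+1)t\big)\Big)^{-\frac1{m+1}}\,(\eta,1,\eta)
\]
solves \eqref{eq:v}. Hence $tR_2^{m+1}\to1/\big(18(m+1)(1-\eta^m)\big)$ as $t\to\infty$. As $m\downarrow1$ we have $\eta\to(\sqrt{17}-1)/4>7/9$. The limit of $tR_2^{m+1}$ therefore tends to a number larger than $1/8$, whereas $(m+1)/(16m)\to1/8$.

In both examples \eqref{eq:dAB} holds with equality.

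\end{document}
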